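\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}

\title{A Short Proof of Li's Characterization of Hereditary EI Category Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we reprove Li's theorem that the category algebra of a finite EI category is hereditary exactly when the category is free and its automorphism groups have orders invertible in the field. The proof works over any field, and uses only Maschke's theorem and elementary properties of tensor products. We also give a short derivation of Li's algorithm for the ordinary quiver, on which the proof does not depend.
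\end{abstract}

\section{Introduction}

This paper concerns \textit{finite EI categories}, that is, categories with finitely many morphisms whose endomorphisms are all invertible. Among them are the \textit{finite free EI categories}, introduced by Li \cite{Li}, who attributes the notion to Webb. These are built from a quiver with groups on its vertices and bisets on its arrows, in the way a path category is built from an ordinary quiver. Our purpose is to give a short and self-contained proof of the main theorem of \cite{Li}.

\begin{theorem}[Li {\cite[Theorems 1.2 and 5.3]{Li}}]\label{main}
Let $k$ be a field and $\C$ a finite EI category. The algebra $k\C$ is hereditary if and only if $\C$ is free and the order of each of its automorphism groups is invertible in $k$.
\end{theorem}

We know of three earlier treatments. Li first shows that freeness is equivalent to a unique factorization property of morphisms, and uses this property to split the radical of $k\C$ into cyclic projective modules. His converse relies on a result on projective resolutions, on the classification of simple modules, on a comparison of ordinary quivers, and on the fact that the quiver and the simple modules of a hereditary algebra determine its dimension. Wang \cite[Example 5.5]{Wang} deduces the theorem from a classification of $1$-Gorenstein category algebras, which rests on a study of triangular matrix rings. Lackmann and Li \cite{LL} extend the theorem to infinite categories. They adapt Li's technique for the necessity, and prove the sufficiency with the differential forms of Cuntz and Quillen, and again combinatorially under a chain condition.

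The present proof goes as follows. Let $S$, $J$ and $U$ be the subspaces of $k\C$ spanned by the isomorphisms, the non-isomorphisms and the unfactorizable morphisms. Almost by definition, $\C$ is free exactly when multiplication $T_S(U)\to k\C$ is bijective. If $J$ is projective, then tensoring with $J$ gives $J^n/J^{n+1}\cong U^{\otimes n}$, so $\C$ is free. Conversely, if $\C$ is free and $S$ is semisimple, then every left ideal $M$ satisfies $M\cong V\oplus(U\otimes_S M)$ for some $S$-module $V$. Substituting this into itself shows that $M$ is the projective module $k\C\otimes_S V$. Thus we never compare two factorizations of a morphism. Nor do we need projective resolutions, simple modules, ordinary quivers, or any criterion or structure theorem for hereditary algebras.

The individual ingredients have precedents. Chen and Wang \cite[Proposition 2.2]{CW} observed that the algebra of a free EI category is a tensor algebra, and we repeat their computation in Proposition \ref{tensor}. A version of both directions of that proposition is stated without proof in \cite[Remark 2]{LL}. That paper, which is the closest to this one, also describes projective modules as induced modules and discusses the associated graded of a directed linear category. The two tensor product arguments above are of a kind familiar from the classical theory of hereditary algebras and species (see \cite{DR} and \cite[Chapter III]{ARS} for this theory), and the group orders are handled by the usual proof of the converse of Maschke's theorem. Our contribution is to show that these elementary arguments, applied directly to $k\C$, prove the whole theorem.

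The bimodule $U$ also leads quickly to the other main result of \cite{Li}.

\begin{theorem}[Li {\cite[Theorems 1.1 and 4.7]{Li}}]\label{quiver}
Suppose that $k$ is algebraically closed and that the automorphism groups of $\C$ have orders invertible in $k$. Then Li's algorithm yields the ordinary quiver of $k\C$. This quiver is unchanged when $\C$ is replaced by its free EI cover.
\end{theorem}

The paper is laid out as follows. In section 2 we recall the definition of free EI categories and express it in terms of tensor algebras. Theorem \ref{main} is proved in section 3. In section 4 we recall Li's algorithm and prove Theorem \ref{quiver}.

Throughout, $\C$ is a finite EI category and $G_x$ is the automorphism group of an object $x$. The field $k$ is arbitrary except in section 4. Modules are left modules unless we say otherwise, and morphisms are composed from right to left. An algebra is \textit{hereditary} if all submodules of its projective modules are projective.

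\section{Free EI Categories and Tensor Algebras}

The \textit{category algebra} $A=k\C$ has the morphisms of $\C$ as a basis. The product of two morphisms is their composite when this is defined, and is $0$ otherwise. Passing to a skeleton of $\C$ changes $A$ only by a Morita equivalence, and freeness is a condition on the skeleton. So, as in \cite{Li}, we adopt the following convention.

\medskip
\noindent\textbf{Convention:} \textit{The category $\C$ is skeletal. It need not be connected.}
\medskip

If there are morphisms $x\to y$ and $y\to x$, then both composites are invertible, so $x\cong y$ and $x=y$. Hence the objects are partially ordered by setting $x\leqslant y$ when there is a morphism $x\to y$, and such a morphism is a non-isomorphism exactly when $x<y$.

\begin{definition}
A non-isomorphism is unfactorizable if it is not a composite of two non-isomorphisms.
\end{definition}

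If $\alpha:x\to y$ is unfactorizable, then so is $h\alpha g$ for $h\in G_y$ and $g\in G_x$, since $h\alpha g=\beta\gamma$ implies $\alpha=(h^{-1}\beta)(\gamma g^{-1})$.

Let $S=\bigoplus_x kG_x$, let $J$ be the span of the non-isomorphisms, and let $U$ be the span of the unfactorizable morphisms. Then $S$ is a subalgebra of $A$, $J$ is an ideal, and $U$ is an $(S,S)$-bimodule. The ideal $J^2$ is spanned by the composites of two non-isomorphisms. Writing $N$ for the number of objects, we therefore have
\begin{equation}\label{split}
A=S\oplus J,\qquad J=U\oplus J^2,\qquad J^N=0.
\end{equation}
Tensor powers of $U$ are taken over $S$, with $U^{\otimes 0}=S$. Multiplication in $A$ defines an algebra homomorphism from the tensor algebra,
\[
\pi:\ T=T_S(U)=\bigoplus_{n\geqslant 0}U^{\otimes n}\longrightarrow A .
\]

We now recall Definitions 2.1 and 2.2 of \cite{Li}. For a right $G$-set $X$ and a left $G$-set $Y$, let $X\times_G Y$ be the quotient of $X\times Y$ by the relations $(\xi g,\eta)\sim(\xi,g\eta)$.

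\begin{definition}
A finite EI quiver $\hat Q$ is a finite acyclic quiver with a finite group $G_v$ at each vertex $v$ and a finite $(G_w,G_v)$-biset $B_a$ on each arrow $a:v\to w$. For a path $\gamma=a_n\cdots a_1$ through the vertices $v_0,\ldots,v_n$, put
\[
B_\gamma=B_{a_n}\times_{G_{v_{n-1}}}\cdots\times_{G_{v_1}}B_{a_1},
\]
and for the trivial path $\gamma$ at $v$ put $B_\gamma=G_v$. The category $\C_{\hat Q}$ has the vertices as objects, and $\Hom(v,w)$ is the disjoint union of the $B_\gamma$ over all paths from $v$ to $w$. Composition is given by juxtaposition and the group actions. A finite EI category is free if it is isomorphic to some $\C_{\hat Q}$.
\end{definition}

Lengths of paths add under composition, so the unfactorizable morphisms of $\C_{\hat Q}$ are precisely the elements of the bisets $B_a$.

Every $\C$ has a finite EI quiver of its own. The vertices are the objects $x$, with the groups $G_x$. Each orbit $G_y\alpha G_x$ of unfactorizable morphisms gives one arrow $x\to y$, whose biset is that orbit. The free category $\hat\C$ generated by this quiver is the \textit{free EI cover} of $\C$. It has the same $S$, $U$ and $T$ as $\C$. By associativity in $\C$, the rule $(\alpha_n,\ldots,\alpha_1)\mapsto\alpha_n\cdots\alpha_1$ defines a functor $F:\hat\C\to\C$ which is the identity on objects and automorphisms.

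\begin{proposition}\label{tensor}
The category $\C$ is free if and only if $\pi$ is bijective.
\end{proposition}

\begin{proof}
Let $\C=\C_{\hat Q}$, so that $U=\bigoplus_a kB_a$. For $n\geqslant1$, the space $U^{\otimes n}$ is the direct sum of the terms $kB_{a_n}\otimes_S\cdots\otimes_S kB_{a_1}$. Moving the idempotents $1_v$ across the tensor signs, we see that such a term vanishes unless $\gamma=a_n\cdots a_1$ is a path, and that in this case each tensor product may be taken over the group algebra of the intermediate vertex. Now $kX\otimes_{kG}kY=k(X\times_G Y)$, since both sides are $k(X\times Y)$ modulo the span of all $(\xi g,\eta)-(\xi,g\eta)$. So $\pi$ maps the term bijectively onto $kB_\gamma$. The trivial paths account for $S$, and $A=\bigoplus_\gamma kB_\gamma$. Hence $\pi$ is bijective.

For an arbitrary $\C$, the map $\pi$ is the composite $T\to k\hat\C\xrightarrow{kF}k\C$, and we have just shown that the first map is bijective. If $\pi$ is bijective, then so is $kF$. Thus $F$ is bijective on morphisms as well as on objects, and $\C\cong\hat\C$ is free.
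\end{proof}

\begin{example}
Let $\C$ be the commutative square. Then $S$ and $U$ have dimension $4$, and $U^{\otimes2}$ has dimension $2$. The map $\pi$ sends both paths of length two to the diagonal, so $\C$ is not free.
\end{example}

\section{Hereditary EI Category Algebras}

We use two standard facts. By Maschke's theorem, $S$ is semisimple when every $|G_x|$ is invertible in $k$; then all $S$-modules are projective and all submodules are direct summands. Also, tensoring with a projective module preserves exact sequences, because such a module is a summand of a free one.

We can now restate Theorem \ref{main} and prove it.

\begin{theorem}
The algebra $A=k\C$ is hereditary if and only if $\C$ is free and every $|G_x|$ is invertible in $k$.
\end{theorem}

\begin{proof}
\textbf{The if part.} Here $S$ is semisimple, and Proposition \ref{tensor} lets us identify $A$ with $T$. In particular $U^{\otimes N}=0$. It is enough to show that every submodule $M$ of a free $A$-module $P$ is projective.

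Multiplication identifies $U\otimes_S T$ with $\bigoplus_{n\geqslant1}U^{\otimes n}$, so the multiplication map $U\otimes_S P\to P$ is injective. As an $S$-module, $M$ is a summand of $P$, so $U\otimes_S M$ embeds in $U\otimes_S P$. Hence multiplication gives an isomorphism $U\otimes_S M\cong UM$ of $S$-modules.

Choose an $S$-submodule $V$ with $M=V\oplus UM$. Repeated substitution gives
\begin{align*}
M&\cong V\oplus(U\otimes_S M)\\
&\cong V\oplus(U\otimes_S V)\oplus(U^{\otimes2}\otimes_S M)\\
&\cong\cdots\cong\bigoplus_{n<N}U^{\otimes n}\otimes_S V=A\otimes_S V,
\end{align*}
where the term containing $M$ disappears because $U^{\otimes N}=0$. Read backwards, each of these isomorphisms is given by multiplication. Their composite is therefore the $A$-linear map $a\otimes v\mapsto av$. Since $V$ is a summand of a free $S$-module, $M\cong A\otimes_S V$ is a summand of a free $A$-module.

\medskip
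\textbf{The only if part.} Let $A$ be hereditary. Fix an object $x$, and put $G=G_x$ and $\sigma=\sum_{g\in G}g$. The left ideal $A\sigma$ is projective, so the surjection $A1_x\to A\sigma$, $a\mapsto a\sigma$, has an $A$-linear section $s$. The element $t=s(\sigma)$ satisfies $t\sigma=\sigma$, and $gt=t$ for all $g\in G$. Thus $t$ lies in $1_xA1_x=kG$ and equals $c\sigma$ for some $c\in k$. Then $\sigma=c\sigma^2=c|G|\sigma$, so $|G|$ is invertible in $k$.

To see that $\C$ is free, put $X_n=J^n/J^{n+1}$, where $J^0=A$. The left ideal $J$ is projective, so the functor $-\otimes_A J$ is exact. Applied to the inclusion $J^n\subseteq A$, it shows that multiplication identifies $J^n\otimes_A J$ with $J^{n+1}$ for all $n$. Applied to $0\to J^{n+1}\to J^n\to X_n\to0$, it then shows that multiplication identifies $X_n\otimes_A J$ with $X_{n+1}$. Since $X_nJ=0$, we obtain from \eqref{split}
\[
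X_{n+1}\cong X_n\otimes_A J=X_n\otimes_{A/J}(J/J^2)=X_n\otimes_S U .
\]
Starting from $X_0=S$, induction shows that $\pi$ induces an isomorphism $U^{\otimes n}\cong X_n$ for every $n$. In other words, $\pi$ is injective on $U^{\otimes n}$ and $J^n=\pi(U^{\otimes n})\oplus J^{n+1}$. As $J^N=0$, the map $\pi$ is bijective, and $\C$ is free by Proposition \ref{tensor}.
\end{proof}

\begin{remark}
The last paragraph uses only the projectivity of the left ideal $J$. So this condition alone forces $\C$ to be free, in any characteristic.
\end{remark}

\section{Ordinary Quivers}

In this section $k$ is algebraically closed and every $|G_x|$ is invertible in $k$. The ordinary quiver was described in terms of the bimodule $U$ by Margolis and Steinberg \cite[Theorem 6.13]{MS}, independently of Li. The first half of the proof below recovers their description, and the second half evaluates it.

Let $\alpha:x\to y$ be unfactorizable. Put $G=G_x$ and $H=G_y$, and consider the subgroup
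\[
\Gamma=\{(h,g)\in H\times G \mid h\alpha=\alpha g\}.
\]
Let $G_1$ and $H_1$ be its images in $G$ and $H$, and let $G_0$ and $H_0$ be the stabilizers of $\alpha$ in $G$ and $H$. The projections $\Gamma\to G_1$ and $\Gamma\to H_1$ have kernels $H_0\times1$ and $1\times G_0$. Hence $G_0\lhd G_1$, $H_0\lhd H_1$, and
\[
G_1/G_0\cong\Gamma/(H_0\times G_0)\cong H_1/H_0 .
\]
Let $L_1,\ldots,L_r$ be the simple modules of this common quotient, up to isomorphism. Li's algorithm constructs a quiver $Q$ as follows.

\medskip
\noindent\textbf{Step 1}: For each object $x$, take one vertex for each isomorphism class of simple $kG_x$-modules.

\medskip
\noindent\textbf{Step 2}: Choose one $\alpha:x\to y$ in each orbit of unfactorizable morphisms. For each simple $kG$-module $V$ and each simple $kH$-module $W$, draw $\sum_i e_if_i$ arrows $V\to W$. Here $e_i$ and $f_i$ are the multiplicities of $L_i$ in $V{\downarrow}_{G_1}$ and $W{\downarrow}_{H_1}$.
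\medskip

In this notation Theorem \ref{quiver} reads as follows.

\begin{theorem}
The quiver $Q$ is the ordinary quiver of both $k\C$ and $k\hat\C$.
\end{theorem}

\begin{proof}
Since $S$ is semisimple, \eqref{split} shows that $\rad A=J$ and $\rad A/\rad^2A\cong U$. So the simple $A$-modules are the simple $S$-modules, which are the vertices of $Q$.

Let $V=Se$ and $W=Sf$, where $e\in kG_x$ and $f\in kG_y$ are primitive idempotents. By definition, the ordinary quiver has $\dim fUe$ arrows $V\to W$. Since $fS\cong W^*$, we have $fUe\cong W^*\otimes_S U\otimes_S V$. The dual of this space is the space of $(S,S)$-bimodule maps $U\to\Hom_k(V,W)$.

The bimodule $U$ is the direct sum of the spans of the orbits, and only the orbits $H\alpha G$ with $\alpha:x\to y$ contribute. A bimodule map on the span of $H\alpha G$ has the form $h\alpha g\mapsto h\varphi g$ with $\varphi\in\Hom_k(V,W)$. This rule is well defined exactly when $h\varphi=\varphi g$ for all $(h,g)\in\Gamma$. So the orbit contributes $\dim\Hom_{k\Gamma}(V,W)$ arrows, where $\Gamma$ acts through its two projections.

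Now $H_0\times1$ acts trivially on $V$, and $1\times G_0$ acts trivially on $W$. Hence a simple $k\Gamma$-module occurring in both is one of the $L_i$. By Maschke's theorem and Schur's lemma, the contribution is $\sum_i e_if_i$, as in Step 2. The whole count depends only on $S$ and $U$, which are the same for $\C$ and $\hat\C$.
\end{proof}

\end{document}
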